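\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Multifractal rigidity for Kleinian groups]{Scattering matrices and multifractal rigidity for Kleinian groups with parabolic elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
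We study to what extent a Kleinian group can be recovered from its Lyapunov spectrum, or equivalently from the pressure function which compares hyperbolic distance with word length. For a geometrically finite group with parabolic elements and an arbitrary finite generating set, we show that the asymptotic expansion of the pressure at the phase transition determines the leading eigenvalue of a weighted scattering matrix. We deduce that in each dimension only finitely many geometrically finite groups with finite generating sets have this same pressure function, up to M\"obius conjugacy of their actions on the limit sets. No genericity is assumed, and neither the isomorphism type of the groups nor the number of generators is fixed. In particular, the dimension spectrum of the KMS states of an essentially free Kleinian group with parabolic elements determines the group up to finitely many possibilities.
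\end{abstract}
\maketitle

\section{Introduction}

Multifractal analysis condenses the dynamics on a fractal set into a single curve, the spectrum. The programme of \emph{multifractal rigidity}, initiated by Barreira, Pesin and Schmeling (\cite{BPS}), asks whether the system can be recovered from this curve. In the language of statistical mechanics, one asks whether the free energy, as a function of the temperature, determines the interaction.

For a Kleinian group $G$ acting on hyperbolic space $\HH^{n+1}$, with word length $|\cdot|$ given by a finite generating set $X$, the free energy is the \emph{pressure function}
\begin{equation}\label{P}
P(s):=\inf\Big\{b\in\R : \sum_{g\in G}e^{-s\,d(o,go)-b|g|}<\infty\Big\},
\end{equation}
and the \emph{Lyapunov spectrum} is the function
\begin{equation}\label{spectrum}
\alpha\mapsto\alpha^{-1}\inf_{s\in\R}\,(s\alpha+P(s)).
\end{equation}
For essentially free Kleinian groups with their side pairings, Kesseb\"ohmer and Stratmann (\cite{KS1}) identified (\ref{spectrum}) as the Hausdorff dimension of the set of limit points with growth rate $\alpha$. Jaerisch and Takahasi (\cite{JT}) did the same for Fuchsian groups with even corners. Kesseb\"ohmer, Stadlbauer and Stratmann (\cite{KSS}) realised the spectrum by an analytic family of KMS states on the Cuntz--Krieger algebra of $G$. The present paper asks how much of $G$ is remembered by the dimensions of these states.

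The positive answers to such questions of which we are aware concern systems whose pressure is given by a finite formula. Examples are generic locally constant potentials (Pollicott and Weiss, \cite{PW1}) and essentially affine iterated function systems (\cite{KS2}). The non--linear case is left open in \cite{KS2}, and for cocompact Fuchsian groups the pressure function is not a complete invariant (\cite{PW2}). The difficulty is that $P$ records just one eigenvalue of a Perron--Frobenius operator of infinite rank, so that no trace formula leads from $P$ to the lengths of geodesics.

Our first goal is to show that a phase transition can take the place of a trace formula. Let $G$ be geometrically finite with exponent of convergence $\delta$, and suppose that $G$ has parabolic elements. Then $P$ vanishes on $[\delta,\infty)$. For $s>\delta$, the geodesics which join cusps of maximal rank give rise to a matrix $\Phi(s)$ of Dirichlet series. For a lattice this is, up to an elementary factor, the scattering matrix of the Eisenstein series. We prove that the expansion of $P$ to the \emph{left} of $\delta$ determines, to the \emph{right} of $\delta$, the function
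\[
\mu(s):=\text{spectral radius of }W(s)\Phi(s),
\]
where $W(s)$ is an explicit diagonal matrix (see Theorem \ref{scattering}). For instance, the Lyapunov spectrum of a hyperbolic surface of finite area with one cusp determines all its scattering poles.

The first terms of expansions of pressure functions at such transitions have been studied in \cite{PS}, \cite{BFKP}, \cite{BTT} and \cite{AJ}. We use perturbation theory as in \cite{BFKP}, and Mellin transforms as in \cite{AJ}. Also, Knauf (\cite{Kn}) found a quotient of Riemann zeta functions as the limiting partition function in the frozen phase of the Farey model. The new point here is that the complete expansion involves two formally independent variables, and that the frozen phase can be read off by setting one of them equal to zero.

Our second goal is the following analogue of McKean's finiteness theorem for isospectral surfaces (\cite{McK}), which is the main result of the paper (see Theorem \ref{main}).
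\begin{quote}
\emph{Let a non--elementary geometrically finite Kleinian group with parabolic elements be given, together with a finite generating set. Then in each dimension only finitely many geometrically finite pairs $(G,X)$ have the same Lyapunov spectrum, up to M\"obius conjugacy on the limit sets.}
\end{quote}
The groups may have torsion and cusps of different ranks, they need not be isomorphic to each other, and an arbitrarily short arc of the spectrum suffices. Finiteness cannot be improved to uniqueness. The method requires a cusp, and we do not settle the convex cocompact case.

In Section 2 we construct a Markov system for an arbitrary pair $(G,X)$. In Section 3 we analyse the phase transition. In Section 4 we show that the lengths of geodesics between cusps are confined to finitely generated groups which depend only on $P$, and we conclude by means of Laurent's theorem on subvarieties of tori. The appendix contains the required statements on lattice sums and Laplace transforms.

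\section{Kleinian groups, word metrics and Markov systems}

We use the hyperboloid model of $\HH^{n+1}$ for the form $\ip{x}{y}=x_0y_0-\sum_{j=1}^{n+1}x_jy_j$, so that $\cosh d(x,y)=\ip{x}{y}$. A \emph{marked group} $(G,X)$ is a non--elementary, geometrically finite, discrete group $G$ of isometries of $\HH^{n+1}$, together with a finite symmetric generating set $X$. The function $P$ does not depend on the base point. In Sections 2 and 3 we assume that $o=(1,0,\ldots,0)$ lies in the convex hull $\mathcal C$ of the limit set $L(G)$. We write
\[
go=\|g\|\,(1,\xi(g)),\qquad \vartheta(g,h):=1-\xi(g)\cdot\xi(h)=\frac{\|g^{-1}h\|}{\|g\|\,\|h\|}.
\]
Thus $\|g\|=\cosh d(o,go)$, and $\xi(g)$ is the orbit point in the Klein model. A lower bound for $\vartheta(g,h)$ is equivalent to an upper bound for the distance of $o$ from the segment $[go,ho]$.

Let us recall the structure of the cusps (see \cite{Bow}). Let $v_1,v_2,\ldots$ be future--pointing null vectors which represent the finitely many orbits of parabolic fixed points. The stabiliser $G_i$ of $v_i$ has a subgroup $A_i\cong\Z^{k_i}$ of finite index. We put $k_{\max}:=\max k_i$, and $k_{\max}:=0$ if there are no cusps. Then $2\delta>k_{\max}$ (\cite{Bea}). We fix horoballs $H_i$ at $v_i$ whose translates, called \emph{the horoballs}, have distance at least $1$ from each other and from $Go$. The group $G$ acts cocompactly on the complement of the horoballs in $\mathcal C$, and $A_i$ acts cocompactly on $\partial H_i\cap\mathcal C$. Each $p\in A_i$ has the form
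\begin{equation}\label{parabolic}
p=R(p)+T(p)+q_i(p)\,v_i\ip{v_i}{\cdot}.
\end{equation}
Here $R$ is a representation of $A_i$ with relatively compact image, $T$ is linear in $p$, and $q_i$ is a positive definite quadratic form on $A_i\otimes\R$. Consider the upper half--space model in which $\ip{v_i}{x}^{-1}$ is $\sqrt2$ times the height of $x$. There $q_i(p)^{1/2}$ is the Euclidean translation length of $p$, and the horizontal component $\pi$ satisfies
\begin{equation}\label{horizontal}
|\pi(x)-\pi(y)|^2\le\frac{\ip{x}{y}}{\ip{v_i}{x}\ip{v_i}{y}}.
\end{equation}
In particular $|p|\asymp q_i(p)^{1/2}$, and so $|p|_{\st}:=\lim|p^m|/m$ extends to a norm on $A_i\otimes\R$. Also, a chord of length $l$ of a horoball can be bypassed with $O(e^{l/2})$ letters. This gives Floyd's inequality $|g|^2\ll\|g\|$ (\cite{Fl}).

We require the following known results. Paths and quasi--geodesics refer to the Cayley graph of $(G,X)$.
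\begin{itemize}
\item[(A)] There is a regular language over $X$ which consists of uniform quasi--geodesics and maps bijectively onto $G$. Indeed, $G$ is automatic (\cite[Theorem 11.4.1]{E}), and each automatic group has such a language (\cite[Chapters 2, 3]{E}).
\item[(B)] A quasi--geodesic whose end points are within distance $r$ of a coset $aA_i$ stays within distance $r'$ of it, where $r'$ depends only on $r$ and the quasi--geodesic constants (\cite[Lemma 4.15]{DS}).
\item[(C)] A subset of $\Z^l$ is \emph{semilinear} if it is a finite union of translates of finitely generated submonoids. Homomorphic images of regular languages in $\Z^l$ are semilinear. Semilinear sets are preserved by Boolean operations and projections. Each of them is a finite disjoint union of translates of monoids with linearly independent generators (\cite{ES}).
\end{itemize}

\begin{fact}[\textbf{Visibility}]\label{visual}
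For quasi--geodesics $g_0,\ldots,g_T$ with given constants the following holds.
\begin{enumerate}
\item If $|g_t|\ge r$ for all $t$, then $|\xi(g_0)-\xi(g_T)|\ll1/r$.
\item For each $\eta>0$ there is $r$ such that $\vartheta(h^{-1}g_0,h^{-1}g_T)\ge\eta$ implies $|h^{-1}g_t|\le r$ for some $t$.
\end{enumerate}
\end{fact}

\begin{proof}
We have $|\xi(g)-\xi(h)|^2\le2\vartheta(g,h)$, and hence $|\xi(g_t)-\xi(g_{t+1})|\ll\|g_t\|^{-1}\ll|g_t|^{-2}$. At most $O(r)$ of the $g_t$ satisfy $|g_t|\le r$, so that (1) follows by dyadic summation. For (2), translate by $h^{-1}$ and apply (1) together with $\vartheta(g,g')\le\|g\|^{-2}+|\xi(g)-\xi(g')|$.
\end{proof}

We call a family of geodesic segments \emph{cuspidal} if each of them lies in a single horoball after two end pieces of uniformly bounded length have been removed. In the next proof, the finite state description of word length goes back to Cannon (\cite{Can}, see also \cite{CF}). For hyperbolic groups, a statement similar to (3) appears in \cite{GMM}.

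\begin{prop}\label{markov}
There exist $\eta>0$ and a strongly connected directed graph with finitely many vertices $\tau$ and countably many edges $e$, together with points $x_\tau,y_\tau$ in the unit ball and labels $g_e\in G$, $N(e)\in\N$, such that the following holds. For a path $w=e_1\ldots e_m$ put $g_w:=g_{e_1}\cdots g_{e_m}$ and $N(w):=\sum N(e_j)$.
\begin{enumerate}
\item We have $1-x_\tau\cdot y_\tau\ge\eta$. For each non--empty path $w$ from $\tau$ to $\tau'$,
\[
|\xi(g_w)-x_\tau|\le\eta/16\quad\text{and}\quad|\xi(g_w^{-1})-y_{\tau'}|\le\eta/16 .
\]
Without changing $\eta$, one can make $\inf\|g_w\|$ arbitrarily large.
\item We have $N(w)=|g_w|+O(1)$, and the segments $[o,g_eo]$ are cuspidal.
\item The map $w\mapsto g_w$ is bounded--to--one. There is a finite set $F\subset G$ such that each $g\in G$ lies in $Fg_wF$ for some $w$.
\item The edges fall into finitely many families. The edges of a family have common end vertices, and they are parametrised by $\m\in\N_0^r$, for some $r\ge0$, in such a way that
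\[
g_e=a\,p_1^{m_1}\cdots p_r^{m_r}\,c,\qquad N(e)=l_0+l_1m_1+\cdots+l_rm_r .
\]
Here $a,c\in G$, the $p_j$ are independent elements of some $A_i$, and $l_j>0$.
\end{enumerate}
Furthermore, $|p|=|p|_{\st}+O(1)$ on $A_i$, and the unit ball of $|\cdot|_{\st}$ is a polytope.
\end{prop}

\begin{proof}
Take a deterministic automaton without dead states for the language in (A), and let $\mathcal W$ be the set of prefixes of its words. A word in $\mathcal W$ is determined by its value in $G$ and the state which it reaches. We write $g_0=1,g_1,\ldots$ for the vertices of the path of such a word.

\emph{Cuts.} Suppose that $t_-<t_+$ and that $z\in[g_{t_-}o,g_{t_+}o]$ lies outside the horoballs. By cocompactness and Fact \ref{visual} (2), some $g_to$ with $t_-\le t\le t_+$ is within bounded distance of $z$. Hence $\vartheta(g_t^{-1}g_{t_-},g_t^{-1}g_{t_+})\ge2\eta$, for a constant $\eta\in(0,1)$. By Fact \ref{visual} (1), there is $R$ such that always
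\begin{equation}\label{window}
|\xi(g_t^{-1}g_{t\pm j})-\xi(g_t^{-1}g_{t\pm R})|\le\eta/16\quad\text{for } j\ge R.
\end{equation}
Call a position $t$ \emph{open} if $g_{t\pm R}$ are defined and $\vartheta(g_t^{-1}g_{t-R},g_t^{-1}g_{t+R})\ge\eta$. If the point $z$ above is far from both ends of the segment, then $t$ is open. Therefore, stretches without open positions give cuspidal segments.

Let $\varrho$ be the radius which Fact \ref{visual} (2) provides for geodesics of the Cayley graph and the constant $\eta/2$. Choose $R'$ much larger than $R$ and $\varrho$. Put $t_0:=0$, and let $t_{j+1}$ be the first open position which is at least $t_j+R'$. We call $t_1,t_2,\ldots$ the \emph{cuts} of the word. The \emph{type} of a cut $t$ consists of the state of the automaton at $t$, the $2R$ letters around $t$, and the function $h\mapsto|g_th|-|g_t|$ on $\{|h|\le\varrho\}$.

If $t<t'$ are cuts and $|h|\le\varrho$, then (\ref{window}) and Fact \ref{visual} (1) give $\vartheta(g_t^{-1},g_t^{-1}g_{t'}h)\ge\eta/2$, since $R'$ is large. Hence
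\begin{equation}\label{minplus}
|g_{t'}h|=\min_{|h'|\le\varrho}\big(|g_th'|+|h'^{-1}g_t^{-1}g_{t'}h|\big).
\end{equation}

\emph{The graph.} The vertices are the types which occur. The edges are the triples, consisting of a type, a word and a type, which occur at consecutive cuts $t<t'$. We put
\[
g_e:=g_t^{-1}g_{t'},\quad N(e):=|g_{t'}|-|g_t|,\quad x_\tau:=\xi(g_t^{-1}g_{t+R}),\quad y_\tau:=\xi(g_t^{-1}g_{t-R}),
\]
where $\tau$ is the type of $t$. By (\ref{minplus}), both $N(e)$ and the third entry of the type of $t'$ depend only on $\tau$ and $g_e$. It follows that two words of $\mathcal W$ can be spliced at cuts of equal type, without affecting the other cuts and their types. So each path in the graph is realised in a word of $\mathcal W$. This gives (1), (2) and the first part of (3).

\emph{Families.} The words on the edges from $\tau$ to the types with prescribed first two entries form a regular language, which is mapped injectively into $G$. By (2), its image is contained in finitely many sets $aA_ic$ (it is finite if there are no cusps). By (B), the words with value in $aA_ic$ stay in a fixed neighbourhood of $aA_i$. Along such a word, the coset $A_ia^{-1}g_t$ takes only finitely many values. It can thus be recorded by a finite automaton whose transitions are labelled by elements of $A_i$. Hence these words form a regular language, and by (C) their values form a set $aQc$ with $Q\subset A_i$ semilinear. Taking differences of regular languages, we may assume that these sets are disjoint.

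We apply the same argument to all words which stay in a suitable neighbourhood of a coset, and record also the number of letters. By (B) and (C), it follows that each function $p\mapsto|a'pc'|$ on $A_i$ has a semilinear graph. By (\ref{minplus}), the set of pairs $(p,N(e))$ for which $g_e=apc$ labels an edge from $\tau$ to $\tau'$ is then semilinear. We decompose it as in (C). Since it is the graph of a function, independent generators project to independent elements of $A_i$. This proves (4), where $l_j>0$ follows from (2). Decomposing the graph of $p\mapsto|p|$ in the same way, we see that $|\cdot|_{\st}$ is linear on each of finitely many simplicial cones which cover $A_i\otimes\R$, and we obtain the final assertion.

\emph{A strongly connected component.} Let $\Lambda_\tau\subset L(G)$ be the closure of the set of limits of $\xi(g_w)$ along the infinite paths which start at $\tau$ and stay in the strongly connected component of $\tau$. By compactness and Fact \ref{visual} (1), each $\zeta\in L(G)$ is the limit of an infinite word with all prefixes in $\mathcal W$. If this word has finitely many cuts, then its tail gives cuspidal segments, and $\zeta$ is a parabolic fixed point. Otherwise $\zeta$ lies in a translate of some $\Lambda_\tau$. By Baire's theorem, some $\Lambda_\tau$ has an interior point in $L(G)$. By minimality, $L(G)=F\Lambda_\tau$ for a finite set $F$.

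Now each $go$ is within bounded distance of a ray from $o$ to a limit point. So for some $f\in F$, the point $f^{-1}go$ is within bounded distance of $[o,g_wo]$, for a path $w$ in the component of $\tau$. By (1), the orbit points of the initial parts of $w$ lie, in their order, within bounded distance of this segment. By (2), and since $f^{-1}go$ is outside the horoballs, it is within bounded distance of one of them. Hence, after enlarging $F$, the component of $\tau$ has all the required properties.
\end{proof}

Let $D_\tau\subset\C^{n+1}$ be the open ball of radius $\eta/4$ around $x_\tau$. For a matrix $M$ write $M(1,z)=j_M(z)\,(1,M\cdot z)$, and put
\[
(\Psi_s(M)f)(z):=j_M(z)^{-s}f(M\cdot z).
\]
Let $w$ be a path from $\tau$ to $\tau'$, and let $z\in D_{\tau'}$. Then $j_{g_w}(z)=\|g_w\|(1-\xi(g_w^{-1})\cdot z)$, and the second factor has real part at least $\eta/2$. The Cartan decomposition gives $g_w\cdot z=\xi(g_w)+O(\eta^{-1}\|g_w\|^{-1})$. We may therefore assume that $|g_w\cdot z-x_\tau|\le\eta/8$. Then $\Psi_s(g_w)$ is a compact operator from $H^\infty(D_\tau)$ to $H^\infty(D_{\tau'})$. On $\bigoplus_\tau H^\infty(D_\tau)$ we define the \emph{Perron--Frobenius operator}
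\[
\LL_{s,b}:=\sum_e e^{-bN(e)}\Psi_s(g_e).
\]
This series converges in norm if $\Re b>0$, and also if $\Re b\ge0$ and $2\Re s>k_{\max}$.

\begin{fact}[\textbf{Leading eigenvalue}]\label{PF}
For real $s,b$ in this range, the spectral radius $\lambda(s,b)$ of $\LL_{s,b}$ is an algebraically simple eigenvalue, and $\LL_{s,b}^m\1\asymp\lambda(s,b)^m$ at real points.
\end{fact}

\begin{proof}
Let $Z_m$ be the sum of $e^{-bN(w)}\|g_w\|^{-s}$ over all paths with $m$ edges. By Proposition \ref{markov} (1) we have $\|g_{ww'}\|\asymp\|g_w\|\|g_{w'}\|$. Since the graph is strongly connected, this gives $Z_{m+l}\asymp Z_mZ_l$, and hence $Z_m\asymp\lambda^m$ for some $\lambda>0$. The same holds if the terminal vertex is prescribed. So $\|\LL_{s,b}^m\|$ and the values of $\LL_{s,b}^m\1$ at real points are comparable to $\lambda^m$. By compactness, $\lambda$ is a semisimple eigenvalue with an eigenfunction $h$ which is positive at real points.

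Let $f$ be another real eigenfunction, and consider $f/h$ on the closed real balls of radius $\eta/8$ around the $x_\tau$. Its value at $z$ is an average, with positive weights, of its values at the points $g_e\cdot z$. So the sets on which it is maximal and minimal are both invariant under all the maps $g_w$. By strong connectedness and contraction, these two sets have distance zero. Hence $f/h$ is constant.
\end{proof}

\begin{fact}[\textbf{Pressure}]\label{pressure}
We have $\lambda(\delta,0)=1$ and $\partial_s\lambda(\delta,0)<0$. On $(-\infty,\delta)$ the function $P$ is real analytic, with $\lambda(s,P(s))=1$ and $0<P(s)\ll\delta-s$. On $[\delta,\infty)$ we have $P\le0$.
\end{fact}

\begin{proof}
By Proposition \ref{markov} (2), (3) and Fact \ref{PF}, the series in (\ref{P}) converges if and only if $\lambda(s,b)<1$. Also, $\log\lambda$ is continuous and convex. The assertions now follow from analytic perturbation theory, the implicit function theorem and the bound $d(o,go)\ll|g|$.
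\end{proof}

\section{Phase transitions and scattering matrices}

In this section we recover the leading eigenvalue of the scattering matrix from the pressure. We fix an integer $k\ge1$ with $k_{\max}\le k<2\delta$. The case of interest is $k=k_{\max}$, and the other values only serve to compare different groups. We put
\[
u:=s-\delta,\qquad\beta:=2\delta-k,\qquad\nu:=2s-k=\beta+2u .
\]

\begin{defn}
Let $k=k_{\max}$, and let $v_1,\ldots,v_\kappa$ represent the cusps of rank $k$. For $s>\delta$ and $1\le i,j\le\kappa$ we define
\[
\Phi_{ij}(s):=\sum_{\substack{\gamma\in A_i\backslash G/A_j\\ \gamma v_j\ne v_i}}\ip{v_i}{\gamma v_j}^{-s},\qquad
W_i(s):=\frac{\nu}{[G_i:A_i]}\int_{|x|_{\st}>1}q_i(x)^{-s}\,dx,
\]
where $dx$ gives $A_i$ covolume one in $A_i\otimes\R$. We call $\Phi$ the \emph{scattering matrix}. With $W$ the diagonal matrix with entries $W_i$, let $\mu(s)$ refer to the spectral radius of $W(s)\Phi(s)$.
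\end{defn}

We always represent a double coset by an element $\gamma$ for which the common perpendicular of $H_i$ and $\gamma H_j$ has its end points within bounded distance of $o$ and $\gamma o$. Then $\|\gamma\|\asymp\ip{v_i}{\gamma v_j}$, so that the series converge for $s>\delta$. Since $W\Phi$ has positive entries, $\mu$ is real analytic on $(\delta,\infty)$. Rescaling the $v_i$ conjugates $W\Phi$ by a diagonal matrix, and so does not change $\mu$.

Consider a family of edges as in Proposition \ref{markov} (4), with $r\ge1$. Write $q(\m):=q_i(p_1^{m_1}\cdots p_r^{m_r})$ and $l(\m):=\sum_{j\ge1}l_jm_j$. By (\ref{parabolic}), the matrices $g_e/q(\m)$ converge to $M:=av_i\ip{c^{-1}v_i}{\cdot}$. Hence, for real $s>k/2$, the norm limit
\begin{equation}\label{B}
\BB(s):=\lim_{t\to\infty}\nu t^{\nu}\sum_{N(e)>t}\Psi_s(g_e)=\sum\omega(s)\Psi_s(M)
\end{equation}
exists. The last sum runs over the families with $r=k$, and $\omega(s):=\nu\int_{x\ge0,\,l(x)>1}q(x)^{-s}dx$. In polar coordinates one sees that $\omega$ is entire and positive on $\R$. For $Y\ge0$, the operator $\LL_{s,0}+Y\BB(s)$ arises from $\LL_{s,0}$ by adding finitely many branches with positive weights. Fact \ref{PF} holds for it, with the same proof.

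\begin{lem}\label{identify}
Let $k=k_{\max}$, $s>\delta$ and $Y>0$. Then $\LL_{s,0}+Y\BB(s)$ has spectral radius less than $1$ if and only if $Y\mu(s)<1$.
\end{lem}

\begin{proof}
Put $\mathcal R:=\sum_{j\ge0}\LL_{s,0}^j$ and $c_m:=\sum_\tau((\mathcal R\BB(s))^m\mathcal R\1)(x_\tau)$. By Fact \ref{PF} and positivity, the spectral radius is less than $1$ if and only if $\sum c_mY^m<\infty$. It is thus sufficient to show that $c_m\asymp\mu(s)^m$.

An \emph{excursion} of $g\in G$ is a horoball which meets $[o,go]$. Its \emph{size} is $|h^{-1}h'|$, where $ho$ and $h'o$ are orbit points nearest to the points of entry and exit. Note that the points at which a segment enters and leaves a horoball are within bounded distance of the nearest point projections of its two ends. Let $E_t(g)$ be the number of excursions of size greater than $t$. We evaluate in two ways the sum
\[
S_m(t):=(\nu t^\nu)^m\sum_{g\in G}\binom{E_t(g)}{m}\|g\|^{-s}.
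\]

First let $g=fg_wf'$ with $f,f'\in F$. The orbit points of the initial parts of $w$, translated by $f$, lie in their order within bounded distance of $[o,go]$, and the segments between them are cuspidal. So the large excursions of $g$ correspond one--one to the edges $e$ of $w$ with large $N(e)$, and their sizes are $N(e)+O(1)$. Choosing $m$ of them amounts to marking $m$ edges of $w$. By Proposition \ref{markov} (3) and (\ref{B}), the upper and lower limits of $S_m(t)$, for $t\to\infty$, are therefore comparable to $c_m$, with constants independent of $m$.

For the second evaluation, represent each coset $\gamma A_i$ such that $\gamma o$ is within bounded distance of the projection of $o$ to $\gamma H_i$. Represent the cosets $A_i\gamma$ by the inverses of these elements. Let $g$ and horoballs $h_1H_{i_1},\ldots,h_mH_{i_m}$ be given, consecutive ones being distinct. The cosets $h_jA_{i_j}$ can be chosen in $\prod_j[G_{i_j}:A_{i_j}]$ ways. Since $A_i\cap\gamma A_j\gamma^{-1}$ is trivial for $\gamma v_j\ne v_i$, each choice gives a unique factorisation
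\[
g=\gamma_0\,p_1\,\gamma_1\cdots p_m\,\gamma_m,\qquad p_j\in A_{i_j},\quad h_jA_{i_j}=\gamma_0p_1\cdots\gamma_{j-1}A_{i_j},
\]
in which the $\gamma_j$ are our representatives.

Join $o$ to $go$ by the broken geodesic which consists of the successive perpendiculars and of chords of the horoballs. If the horoballs are excursions of $g$, in the order in which they are met, then their points of entry and exit are within bounded distance of the ends of these chords. Their sizes are then $|p_j|+O(1)$. Conversely, if all $|p_j|$ are large, then the broken geodesic has sides of length at least $1$ and angles close to $\pi$, and so stays uniformly close to $[o,go]$. In this case the horoballs are excursions of $g$ in the given order, and $\|g\|\ge C^{-m}\prod\|\gamma_j\|\prod q_{i_j}(p_j)$.

If the $\gamma_j$ are fixed and all $p_j$ tend to infinity, then (\ref{parabolic}) gives
\[
\frac{\|g\|}{\prod_j q_{i_j}(p_j)}\to\ip{o}{\gamma_0v_{i_1}}\,\ip{v_{i_1}}{\gamma_1v_{i_2}}\cdots\ip{v_{i_m}}{\gamma_mo}.
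\]
Also, $\nu t^\nu\sum_{p\in A_i,|p|>t}q_i(p)^{-s}$ tends to $[G_i:A_i]W_i(s)$ if $k_i=k$, and to $0$ otherwise. By dominated convergence,
\[
\lim_{t\to\infty}S_m(t)=\mathbf e^{T}\,W(\Phi W)^{m-1}\,\mathbf e,\qquad\text{where } \mathbf e_i:=\sum_{\gamma\in G/A_i}\ip{o}{\gamma v_i}^{-s}.
\]
The right hand side is comparable to $\mu(s)^m$.
\end{proof}

By Fact \ref{pressure} and the implicit function theorem, there is a holomorphic germ $U$ with $U(0)=0$ and the following property. For small $u$ and $Y$, the operator $\LL_{\delta+u,0}+Y\BB(\delta+u)$ has the eigenvalue $1$ if and only if $u=U(Y)$.

\begin{cor}\label{U}
If $k>k_{\max}$, then $U\equiv0$. If $k=k_{\max}$, then for all small $Y>0$ we have $U(Y)>0$ and $\mu(\delta+U(Y))=1/Y$.
\end{cor}

\begin{proof}
In the first case $\BB=0$. In the second case Lemma \ref{identify} shows that the sum in (\ref{B}) is not empty. Since the graph is strongly connected, the leading eigenvalue of $\LL_{\delta,0}+Y\BB(\delta)$ is then unbounded in $Y\ge0$. As it is analytic and non--decreasing, it increases strictly. Hence $U(Y)>0$, and the identity follows from Lemma \ref{identify} by continuity.
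\end{proof}

We now relate the auxiliary variable $Y$ to the pressure. Let $\epsilon:=1$ if $\beta\in\N$, and $\epsilon:=0$ otherwise. For $b>0$ we put
\[
Y(s,b):=\Gamma(-\nu)\,(b^{\nu}-\epsilon\, b^{\beta}).
\]
This function is holomorphic in $s$ near $\delta$, and there it is $O(b^{\beta/2})$ for $b\to0$.

\begin{lem}\label{expansion}
There are operator--valued functions $\mathcal A_j,\BB_j$, holomorphic near $\delta$, with $\mathcal A_0(s)=\LL_{s,0}$ and $\BB_0=\BB$, such that for each $K\in\N$ and uniformly for $s$ near $\delta$,
\[
\LL_{s,b}=\sum_{j<K}b^j\big(\mathcal A_j(s)+Y(s,b)\,\BB_j(s)\big)+O(b^K),\quad\text{for } b\searrow0 .
\]
\end{lem}

\begin{proof}
We treat each family separately. The edge with $\m=0$ and the common factor $e^{-bl_0}$ are entire in $b$, and they do not affect the form of the expansion. The remaining sum is equal to
\[
\frac1{2\pi i}\int_{\Re z=1}\Gamma(z)\,b^{-z}Z(s,z)\,dz,\qquad Z(s,z):=\sum_{\m\ne0}l(\m)^{-z}\,\Psi_s(g_e).
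\]
The operator $\Psi_s(M')$ is holomorphic in $(s,M')$ for $M'$ near $M$, and by (\ref{parabolic}),
\[
\Psi_s(g_e)=q(\m)^{-s}\,\Psi_s\big(M+q(\m)^{-1}a\,(T(\m)+R(\m))\,c\big).
\]
The entries of $R(\m)$ are linear combinations of unitary characters of $\Z^r$. So Taylor's formula expresses $\Psi_s(g_e)$, up to an error of arbitrarily negative order in $|\m|$, as a finite sum of terms $\chi(\m)\sigma(s,\m)$. Here $\chi$ is a unitary character, and $\sigma$ is homogeneous of degree $-2s-j$ in $\m$, for some $j\in\N_0$. The only term with $j=0$ is $q(\m)^{-s}\Psi_s(M)$. By Proposition \ref{lattice}, $Z$ continues meromorphically, with polynomial growth on vertical strips and at most simple poles at $z=-\nu-j$, $j\in\N_0$. Its residue at $z=-\nu$ is the contribution of the family to $\BB(s)$.

We move the line of integration to the left. The poles of $\Gamma$ give terms $b^j\mathcal A_j(s)$, and the poles of $Z$ give terms $\Gamma(-\nu)b^{\nu+j}\BB_j(s)$ with $\BB_j$ holomorphic. If $\beta\notin\N$, then this proves the lemma. If $\beta\in\N$, we write
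\[
\Gamma(-\nu)b^{\nu+j}=b^jY(s,b)+\Gamma(-\nu)b^{\beta+j}
\]
and absorb the contribution of the last term in $\mathcal A_{\beta+j}$. The sum of the residues at $-\nu-j$ and $-\beta-j$ is an integral over a fixed circle, and so it is holomorphic at $s=\delta$. Since $Y(s,b)$ is holomorphic there, so is the new coefficient $\mathcal A_{\beta+j}$.
\end{proof}

In the following lemma we let $s$ increase to $\delta$, and we put $b=P(s)$ and $Y=Y(s,P(s))$. For a formal power series $\widehat F$, we write $f\sim\widehat F(b,Y)$ if for each $K$ all sufficiently long truncations of $\widehat F$ approximate $f$ up to $O(b^K)$.

\begin{lem}\label{independence}
There is exactly one $\widehat U\in\C[[b,Y]]$ with $u\sim\widehat U(b,Y)$. The series $\widehat U(0,Y)$ is the Taylor series of $U$.
\end{lem}

\begin{proof}
Regard $u,b,Y$ as independent variables in the finite sum in Lemma \ref{expansion}. Its eigenvalue near $1$ is holomorphic, and it is equal to $1$ precisely on a graph $u=U_K(b,Y)$. We have $U_K(0,Y)=U(Y)$ and $U_{K+1}\equiv U_K$ modulo $b^K$. Since $\lambda(s,P(s))=1$, we have $u=U_K(b,Y)+O(b^K)$ along the graph of $P$. This gives the existence of $\widehat U$ and the second assertion.

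For uniqueness, assume that $0\sim\widehat F(b,Y)$ for some $\widehat F\ne0$. By the theorems of Weierstrass and Puiseux, $\widehat F$ is the product of a unit, a power of $b$ and finitely many factors $Y-\phi(b)$, where the $\phi$ are formal Puiseux series without constant term. For each $K$ and all small $b$, one of these factors, suitably truncated, is therefore $O(b^K)$. By a diagonal argument, there is a sequence $s\nearrow\delta$ along which $Y$ is asymptotic to one $\phi(b)$ to all orders.

Along this sequence, $u$ is asymptotic to the Puiseux series $\widehat U(b,\phi(b))$. This series is not zero, since $b\ll|u|$ by Fact \ref{pressure}. Hence $u=(c+o(1))b^\gamma$, for some $c\ne0$ and $\gamma>0$, and so
\[
b^{2u}-1=(2c+o(1))\,b^\gamma\log b .
\]
On the other hand, $b^{2u}=\epsilon+b^{-\beta}Y/\Gamma(-\beta-2u)$ has an asymptotic expansion in real powers of $b$ along the sequence, to all orders and without logarithms. This is a contradiction.
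\end{proof}

We can now state the outcome of this section. Here the two groups may act in different dimensions.

\begin{thm}\label{scattering}
Let $(G,X)$ and $(G',X')$ be marked groups, and let $G$ have parabolic elements. Suppose that their pressure functions agree on a non--empty open subinterval of $(-\infty,\delta(G))$. Then the two groups have the same exponent $\delta$, the same pressure function on $(-\infty,\delta)$, the same maximal rank $k_{\max}$, and the same function $\mu$ on $(\delta,\infty)$.
\end{thm}

\begin{proof}
The first two assertions follow from Fact \ref{pressure}. Let $k$ be the larger of the two maximal ranks. Then $u$, $b$ and $Y$ are the same functions of $s$ for both groups. By Lemma \ref{independence}, both groups have the same germ $U$. By Corollary \ref{U}, their maximal ranks agree, and the two functions $\mu$ agree near $\delta$. By analyticity they agree everywhere.
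\end{proof}

\begin{cor}
Let $G\subset\mathrm{PSL}_2(\R)$ have finite covolume and one cusp. Then, for any generating set, $P$ determines the zeros and poles of the constant term $\varphi(s)$ of the Eisenstein series of $G$.
\end{cor}

\begin{proof}
Let the stabiliser of $\infty$ be generated by $p(z)=z+1$, and scale $v_1$ such that $q_1(p)=1$. Then $\ip{v_1}{\gamma v_1}=c^2$, where $c$ is the lower left entry of $\gamma$. Summing over the non--trivial double cosets, we obtain
\[
\mu(s)=2\,|p|_{\st}^{2s-1}\sum|c|^{-2s}=2\,|p|_{\st}^{2s-1}\,\frac{\Gamma(s)}{\sqrt\pi\,\Gamma(s-\frac12)}\,\varphi(s).\qedhere
\]
\end{proof}

\section{Multifractal rigidity for Kleinian groups with parabolic elements}

In this section we pass from the function $\mu$ to the group. We call two marked groups $(G,X)$ and $(G',X')$ in $\HH^{n+1}$ \emph{equivalent} if there is a M\"obius transformation which maps $L(G)$ onto $L(G')$ and conjugates the set of maps $\{x|_{L(G)}:x\in X\}$ onto $\{x'|_{L(G')}:x'\in X'\}$. If $L(G)$ is not contained in a proper subsphere, then this is ordinary conjugacy.

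\begin{thm}\label{main}
Let $(G_0,X_0)$ be a marked group with parabolic elements, let $J\subset(-\infty,\delta(G_0))$ be a non--empty open interval, and let $n\in\N$. Then the marked groups in $\HH^{n+1}$ whose pressure function agrees with that of $(G_0,X_0)$ on $J$ form finitely many equivalence classes.
\end{thm}

Let $\mathcal I$ refer to the set of these marked groups. By Theorem \ref{scattering}, all of them have the same $\delta$, $P$, $k=k_{\max}$ and $\mu$. We call a constant \emph{uniform} if it is the same for all members of $\mathcal I$. For each member we scale $v_1,\ldots,v_\kappa$ such that
\begin{equation}\label{normal}
\min\{q_i(x):|x|_{\st}=1\}=1 .
\end{equation}
By a \emph{Dirichlet series} we mean a series $\sum c_\ell e^{-\ell s}$ which converges absolutely for large $s$ and has only finitely many exponents $\ell$ below any bound. For $k=1$, the $W_i$ are now constant. For $k\ge2$ they are not Dirichlet series, and the first lemma removes this obstacle.

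\begin{lem}\label{weights}
For each member of $\mathcal I$ there are finite sums $\overline W_i(s)=\sum_{a\ge0}c_{i,a}e^{-as}$, with $c_{i,a}\ge0$ and $c_{i,0}>0$, such that the spectral radius $\overline\mu(s)$ of $\overline W(s)\Phi(s)$ is the same for all members.
\end{lem}

\begin{proof}
In polar coordinates, $W_i(s)$ is a linear combination, with positive constant coefficients, of the integrals of $q_i^{-s}$ over the facets of the polytope $\{|x|_{\st}\le1\}$. The minimum in (\ref{normal}) is attained at a point of a facet which minimises $q_i$ on the hyperplane of this facet. By Proposition \ref{polytope}, we thus have
\[
W_i(s)=s\sum_{a\ge0}e^{-as}\phi_{i,a}(s),\qquad\phi_{i,a}\in\mathcal K,\qquad\lim_{\sigma\to\infty}\sigma^{(k+1)/2}\phi_{i,a}(\sigma)=:c_{i,a}\ge0,
\]
with $c_{i,0}>0$. Here $\mathcal K$ is the algebra of Laplace transforms introduced in the appendix.

We now separate the two roles of $s$. Let $M(s,\sigma)$ be the matrix with entries $\sum_ae^{-as}\phi_{i,a}(\sigma)\,\Phi_{ij}(s)$. On a quadrant $\{s,\sigma>s_0\}$ these entries are positive, and so the spectral radius $\mu(s,\sigma)$ is real analytic there. Let $M'$ and $\mu'$ belong to a second member of $\mathcal I$. Then $\Delta:=\mu-\mu'$ vanishes for $\sigma=s$.

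As an eigenvalue of $M\otimes1-1\otimes M'$, the function $\Delta$ is a root of a monic polynomial whose coefficients are finite sums $\sum_j\phi_j(\sigma)D_j(s)$, with $\phi_j\in\R+\mathcal K$ and Dirichlet series $D_j$. Assume that $\Delta\not\equiv0$. Dividing by a power of $\Delta$, we obtain such a polynomial whose constant coefficient is not identically zero. This coefficient vanishes for $\sigma=s$, which contradicts Lemma \ref{quasi}. Hence $\Delta\equiv0$. We multiply by $\sigma^{(k+1)/2}$ and let $\sigma$ tend to infinity. This gives the assertion for large $s$, and by analyticity for all $s>\delta$.
\end{proof}

Let $\ell_0$ be the least exponent which occurs in $\Phi$. Since $\Phi$ is symmetric, $e^{\ell_0s}\overline\mu(s)$ has a finite positive limit for $s\to\infty$. Therefore $\ell_0$ is uniform. From now on we no longer require that $o\in\mathcal C$. Note that $\Phi$ and $W$ do not depend on $o$.

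\begin{lem}\label{bounds}
There is a uniform constant $C$ with the following property. For each $(G,X)\in\mathcal I$, after conjugating and replacing the $v_i$ by suitable $G$--translates, we have $\|x\|\le C$ for $x\in X$, and $\ip{o}{v_i}\le C$ for $1\le i\le\kappa$. Moreover, $X$ induces at most $C$ different maps of $L(G)$.
\end{lem}

\begin{proof}
By \cite[Theorem 1.4]{BF}, there is an absolute constant $C_0$ such that
\[
\inf_{z}\max_{x\in X}d(z,xz)\le C_0+\lim_{m\to\infty}\frac1m\max_{|g|\le m}d(o,go).
\]
The limit is at most $P(-1)$. Hence, after conjugation, $\|x\|\le C_1$ for all $x\in X$, with $C_1$ uniform.

Choose $p\in A_i\setminus\{1\}$ with $|p|\le2|p|_{\st}$, and let $(g_t)$ be a geodesic from $1$ to $p$ in the Cayley graph. By (\ref{normal}) and (\ref{horizontal}),
\[
|p|/2\le q_i(p)^{1/2}\le|\pi(po)-\pi(o)|\le|p|\,C_1^{1/2}\big/\min_t\ip{v_i}{g_to}.
\]
So $\ip{o}{g_t^{-1}v_i}\le2C_1^{1/2}$ for some $t$, and we replace $v_i$ by $g_t^{-1}v_i$.

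Finally, distinct vectors $v,v'\in Gv_1$ satisfy $|v-v'|^2\ge2\ip{v}{v'}\ge2e^{\ell_0}$. So a given bounded set contains a uniformly bounded number of them. The spans of $\{gv_1:|g|\le j\}$ increase strictly with $j$ until they become $G$--invariant. Hence the vectors $gv_1$ with $|g|\le n+1$ span a space which contains the light cone over $L(G)$. These vectors and their images under $X$ lie in a uniformly bounded set. This leaves a uniformly bounded number of possibilities for $x|_{L(G)}$.
\end{proof}

The proof of the next lemma is a quantitative form of Wielandt's argument for the case of equality in the Perron--Frobenius theorem.

\begin{lem}\label{lengths}
For each $B>0$ there is a finitely generated subgroup of $\R$ which contains, for all $(G,X)\in\mathcal I$, each of the numbers $\log\ip{v_1}{gv_1}$ with $g\in G\setminus G_1$ which is at most $B$.
\end{lem}

\begin{proof}
Put $M(s):=e^{\ell_0s}\overline W(s)\Phi(s)$ and $m(s):=e^{\ell_0s}\overline\mu(s)$. The entries of $M$ are Dirichlet series with positive coefficients and non--negative exponents. By Lemma \ref{bounds}, each entry has an exponent which is at most a uniform constant $C$. Since $c_{1,0}>0$, the numbers $\log\ip{v_1}{gv_1}-\ell_0$ are exponents of $M_{11}$. It is therefore sufficient to treat the exponents $\ell\le B$ of $M_{11}$, for arbitrary $B$.

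The formal series $\sum c_\ell e^{-\ell s}$ with complex coefficients and finitely many exponents below any bound form an algebraically closed field (see e.g.\ \cite[Appendix A]{FOOO}). We factorise over this field the characteristic polynomial of $M$, for one fixed member of $\mathcal I$. As in the proof of Lemma \ref{independence}, we find a formal root $\widehat m$ and a sequence $s\to\infty$ along which $m(s)$ is asymptotic to $\widehat m$ to all orders. From now on $s$ runs through this sequence. Since $\det(m(s)-M(s))=0$ for every member of $\mathcal I$, the series $\widehat m$ is a formal eigenvalue for every member.

Let $L:=B+2C+1$, and let $\Sigma$ be the group generated by the exponents of $\widehat m$ which are at most $L$. Let $\chi$ be any homomorphism, not necessarily continuous, from $\R$ to the unit circle which is trivial on $\Sigma$. We show that $\chi(\ell)=1$ for each exponent $\ell\le B$ of $M_{11}$. This implies that $\ell\in\Sigma$.

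The substitution $e^{-\ell s}\mapsto\chi(\ell)e^{-\ell s}$ is an automorphism of our field. It turns $M$ into a matrix $M^\chi$ of convergent Dirichlet series, and it does not change the terms of $\widehat m$ up to order $L$. Hence $M^\chi(s)$ has an eigenvalue $m'=m(s)(1+O(e^{-Ls}))$. Let $(h_i)$ be the Perron eigenvector of $M(s)$. From $m(s)h_j\ge M_{ji}(s)h_i$ we obtain $h_j/h_i\gg e^{-Cs}$. To a term $c\,e^{-\ell s}$ of $M_{ij}$ we assign the weight
\[
p_{ij\ell}:=\frac{c\,e^{-\ell s}h_j}{m(s)\,h_i}.
\]
Then $\sum_{j,\ell}p_{ij\ell}=1$, $p_{ij\ell}\gg e^{-(\ell+C)s}$ and $p_{11\ell}\gg e^{-\ell s}$. Write an eigenvector of $M^\chi(s)$ for $m'$ as $(\zeta_ih_i)$, with $\max|\zeta_i|=1$. For each $i$, the eigenvalue equation gives
\[
\sum_{j,\ell}p_{ij\ell}\,\big(1-\Re(\chi(\ell)\,\overline{\zeta_i}\,\zeta_j)\big)=1-|\zeta_i|^2\,\Re\big(m'/m(s)\big),
\]
where all terms on the left are non--negative. We first choose $i$ with $|\zeta_i|=1$, and obtain $1-|\zeta_1|\ll e^{-(L-2C)s}$. We then choose $i=1$. For each exponent $\ell\le B$ of $M_{11}$ this yields $1-|\zeta_1|^2\,\Re\chi(\ell)\ll e^{-s}$. Hence $\chi(\ell)=1$.
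\end{proof}

We require the following theorem of Laurent (\cite{La}). \emph{The Zariski closure of any subset of a finitely generated subgroup of $(\C^*)^d$ is a finite union of translates of subtori.}

\begin{proof}[Proof of Theorem \ref{main}]
We normalise each $(G,X)\in\mathcal I$ as in Lemma \ref{bounds}. There is a uniform $r$ such that we can list $r$ elements of $X$, possibly with repetitions, which induce the same set of maps of $L(G)$ as $X$. They define a homomorphism $\rho$ from the free group $F_r$ to $G$. Let $\mathcal Z$ be the set of all pairs $z=(\rho,v)$, with $v=v_1$, which arise in this way. We view $\mathcal Z$ as a subset of the complex affine variety $\mathrm O(1,n+1;\C)^r\times\C^{n+2}$. Its Zariski closure has finitely many irreducible components. Let $V$ be one of them, so that $\mathcal Z\cap V$ is Zariski dense in $V$. It is sufficient to show that all points of $\mathcal Z\cap V$ come from equivalent marked groups.

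For $\gamma\in F_r$, consider the regular function $f_\gamma(z):=\ip{v}{\rho(\gamma)v}$ on $V$. Let $\Omega$ be the subgroup of $\C(V)^*/\C^*$ generated by those $f_\gamma$ which are not identically zero. By Lemmas \ref{bounds} and \ref{lengths}, the non--zero values of $f_\gamma$ on $\mathcal Z\cap V$ lie in a finitely generated multiplicative group. By Laurent's theorem, any finitely many of these functions map a Zariski open subset of $V$ densely into a translate of a subtorus, of dimension at most $\dim V$. Hence $\Omega$ has rank at most $\dim V$. Taking divisors on a normal projective model of $V$ embeds $\Omega$ into a free abelian group. So $\Omega$ is free abelian of finite rank. Let $f_1,\ldots,f_d$ be a basis consisting of monomials in the $f_\gamma$.

Fix $z_0\in\mathcal Z\cap V$ at which $V$ is smooth. Since $V$ is defined over $\R$, a small neighbourhood $O$ of $z_0$ in $V(\R)$ is a totally real submanifold of maximal dimension, and in particular it is Zariski dense in $V$. Suppose that $\sum a_j\log|f_j|$ is constant on $O$, for some $a_j\in\R$. Then the form $\sum a_j\,df_j/f_j$ vanishes on $V$, and its residues show that all $a_j$ are zero. Therefore, evaluating $\log|f|$ modulo constants at finitely many suitable points of $O$ embeds $\Omega$ as a discrete subgroup of a vector space. We conclude the following.
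\begin{itemize}
\item[$(*)$] If a sequence of monomials in the $f_\gamma$ converges to $1$ pointwise on a neighbourhood of $z_0$ in $V(\R)$, then all but finitely many of them are constant on $V$.
\end{itemize}

Choose $h\in F_r$ which is loxodromic at $z_0$, and hence near $z_0$. Let $h^\pm$ be future--pointing eigenvectors of $\rho(h)$ for the eigenvalues $e^{\pm l(z)}$, where $l(z)>0$ and $\ip{h^+}{h^-}=1$. Given $\gamma,\gamma'\in F_r$, put $y_m:=f_{\gamma^{-1}h^m\gamma'}$ for $m\in\Z$. With $a_\pm(\gamma):=\ip{\rho(\gamma)v}{h^\pm}$, we have
\begin{equation}\label{ym}
y_m(z)=e^{ml(z)}a_+(\gamma)a_-(\gamma')+e^{-ml(z)}a_-(\gamma)a_+(\gamma')+O(1).
\end{equation}
In a discrete group, a parabolic and a loxodromic element have no common fixed point. So the four factors $a_\pm$ are positive at $z_0$, and hence near $z_0$. There $y_my_{m+2}/y_{m+1}^2$ tends to $1$, and by $(*)$ this function is constant on $V$ for large $m$.

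For $z$ near $z_0$, there are thus $c,\theta>0$ with $y_m(z)=c\,\theta^my_m(z_0)$ for all large $m$. Both sides are linear recurrence sequences with non--zero characteristic roots, so that this identity holds for all $m\in\Z$. Letting $m\to\pm\infty$ in (\ref{ym}), we obtain $\theta=e^{l(z)-l(z_0)}=\theta^{-1}$. Hence $\theta=1$ and $l(z)=l(z_0)$. It follows that
\[
y_0(z)\,y_m(z_0)=y_m(z)\,y_0(z_0)\quad\text{and}\quad\det\big(e^{l(z_0)}-\rho(h)\big)=0
\]
for $z$ near $z_0$, and by Zariski density for all $z\in V$.

Now let $z=(\rho,v)\in\mathcal Z\cap V$, and write $z_0=(\rho_0,v_0)$. By the second identity, $\rho(h)$ is loxodromic with $l(z)=l(z_0)$. So (\ref{ym}) holds at $z$, with positive factors $a_\pm$. Letting $m\to\infty$ in the first identity, we obtain
\[
\ip{\rho(\gamma)v}{\rho(\gamma')v}=c_+(\gamma)\,c_-(\gamma')\,\ip{\rho_0(\gamma)v_0}{\rho_0(\gamma')v_0}\quad\text{for all }\gamma,\gamma'\in F_r,
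\]
where $c_\pm(\gamma)>0$ is the ratio of the values of $a_\pm(\gamma)$ at $z$ and $z_0$. By symmetry, we may replace both $c_+$ and $c_-$ by $c:=(c_+c_-)^{1/2}$. Then the families $(\rho(\gamma)v)$ and $(c(\gamma)\rho_0(\gamma)v_0)$ have the same Gram matrix, and they span non--degenerate subspaces. By Witt's theorem, an isometry of $\HH^{n+1}$ maps the second family to the first. It conjugates $\rho_0$ to $\rho$ on a dense subset of the limit set, and hence on the whole limit set. So the two marked groups are equivalent.
\end{proof}

Let us return to the setting of \cite{KSS}. For an essentially free Kleinian group $G$, marked by its side pairings, let $\sigma_{s(\alpha)}$, $\alpha\in(\alpha_-,\alpha_+)$, refer to the KMS states of \cite[Theorem 4.1]{KSS}. By that theorem and \cite[Theorem 1.2]{KS1}, the Hausdorff dimension $D_G(\alpha)$ of the measure which $\sigma_{s(\alpha)}$ induces on $L(G)$ is given by (\ref{spectrum}). The infimum in (\ref{spectrum}) is attained at $s(\alpha)<\delta$. By Legendre duality, an arc of $D_G$ determines $P$ on an interval to the left of $\delta$. Hence Theorem \ref{main} has the following consequence.

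\begin{cor}
Let $G_0$ be an essentially free Kleinian group with parabolic elements. Then in each dimension there are, up to equivalence, only finitely many essentially free Kleinian groups $G$ for which $D_G$ and $D_{G_0}$ are defined and equal on some non--empty open interval.
\end{cor}

By \cite{JT}, the same holds for the dimension spectra of homological growth rates of Fuchsian groups with parabolic elements and admissible fundamental polygons.

\medskip
\noindent{\bf Remarks.}

(1) The number of classes in Theorem \ref{main} can be arbitrarily large. Consider the tessellation of $\HH^2$ generated by reflections in the sides of a regular ideal $2r$--gon with centre $o$. Each pairing of the sides is realised by orientation preserving symmetries of the tessellation, and these generate a free group which acts simply transitively on the tiles. The orbit of $o$ is the set of centres of the tiles, and word length is distance in the dual tree. So $P$ does not depend on the pairing. An equivalence fixes $o$, which is the unique minimum of $z\mapsto\sum_{x\in X}\cosh d(z,xz)$, and it is therefore a symmetry of the polygon. This gives at least $(2r-1)!!/(4r)$ classes.

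(2) For the modular group, with any generating set, we have
\[
\mu(s)=2\,|p|_{\st}^{2s-1}\,\zeta(2s-1)/\zeta(2s).
\]
By Corollary \ref{U} and Lemma \ref{independence}, the reciprocal of this function is obtained by inverting a power series which is read off from the expansion of the pressure at $s=1$.

(3) Theorem \ref{main} gives no explicit bound for the number of classes. Also, if $G_0$ is convex cocompact, then $\BB=0$ and our argument has no starting point. We do not know whether the theorem holds in this case.

\section{Appendix}

In this appendix we prove the analytic statements used in Lemma \ref{expansion} and Lemma \ref{weights}. The first one is a variant of a classical application of the Euler--Maclaurin formula.

\begin{prop}\label{lattice}
Let $l$ be a linear form on $\R^r$ with positive coefficients, and let $\chi$ be a unitary character of $\Z^r$. Let $\sigma(s,x)$ take values in a Banach space, be holomorphic in $s$, and be smooth and homogeneous of degree $-2s-j$ in $x\in\R^r\setminus\{0\}$. Then
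\[
\sum_{\m\in\N_0^r\setminus\{0\}}\chi(\m)\,\sigma(s,\m)\,l(\m)^{-z}
\]
continues meromorphically in $(s,z)$, with at most simple poles along $z=r-2s-j-i$, $i\in\N_0$. It has polynomial growth in $z$ on vertical strips, locally uniformly in $s$. If $\chi=1$, then its residue for $i=0$ is that of $\int_{x\ge0,\,l(x)>1}\sigma(s,x)\,l(x)^{-z}dx$.
\end{prop}

\begin{proof}
Let $|\zeta|=1$ and $K\in\N$. For smooth $\phi$ of sufficient decay we have
\[
\sum_{m\ge0}\zeta^m\phi(m)=\int_0^\infty\Big(\sum_{i<K}c_i\,\phi^{(i)}(x)+B_K(x)\,\phi^{(K)}(x)\Big)dx .
\]
Here $B_K$ is bounded, and $c_0$ is $1$ for $\zeta=1$ and $0$ otherwise. This follows by repeated integration by parts. Indeed, a function with $B(x+1)=\zeta B(x)$, of mean zero if $\zeta=1$, has a primitive of the same kind.

We apply this formula in each variable to $\phi:=\psi\,\sigma\,l^{-z}$, where $\psi$ is smooth, vanishes near $0$ and is equal to $1$ for $|x|\ge1/2$. The terms with at least $K$ derivatives are holomorphic for $\Re(z+2s)>r-j-K$. The other terms are constant multiples of the integrals of $\partial^\alpha\phi$ over the orthant, for $|\alpha|<K$. Outside a compact set, $\partial^\alpha\phi$ is homogeneous of degree $-z-2s-j-|\alpha|$. So its integral is the sum of a holomorphic function and a holomorphic multiple of $(z+2s+j+|\alpha|-r)^{-1}$. All these functions are polynomially bounded in $z$ on vertical strips.
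\end{proof}

Let $\mathcal K$ refer to the space of Laplace transforms $\int_0^\infty f(x)e^{-sx}dx$, considered for large $s$, of real analytic functions $f$ on $(0,\infty)$ which satisfy $|f(x)|\le Ce^{Cx}$ for some $C$. This space is an algebra. Indeed, for $x>2\varepsilon$ the convolution $(f*g)(x)$ is the sum of the three functions
\[
\int_0^\varepsilon f(y)g(x-y)\,dy,\qquad\int_0^\varepsilon g(y)f(x-y)\,dy,\qquad\int_\varepsilon^{x-\varepsilon}f(y)g(x-y)\,dy,
\]
each of which is real analytic in $x$.

\begin{lem}\label{quasi}
Let $F(s,\sigma)=\sum_j\phi_j(\sigma)D_j(s)$ be a finite sum, with $\phi_j\in\R+\mathcal K$ and real Dirichlet series $D_j$. If $F(s,s)=0$ for all large $s$, then $F\equiv0$.
\end{lem}

\begin{proof}
We may assume that the $\phi_j$ are linearly independent. Suppose that some $D_j$ is not zero, and let $\ell$ be the least exponent which occurs in the $D_j$. Then $e^{\ell s}F(s,s)=\phi(s)+O(e^{-\varepsilon s})$, for some $\varepsilon>0$ and some non--zero $\phi\in\R+\mathcal K$. Hence $\phi(s)=O(e^{-\varepsilon s})$, and in particular $\phi\in\mathcal K$. By the Phragm\'en--Lindel\"of principle, $e^{\varepsilon s}\phi(s)$ is bounded in a right half--plane. By the Paley--Wiener theorem, the function whose Laplace transform is $\phi$ vanishes on $(0,\varepsilon)$. Since it is real analytic, $\phi=0$. This is a contradiction.
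\end{proof}

\begin{prop}\label{polytope}
Let $q$ be a positive definite quadratic form, and let $F$ be a compact convex polytope of dimension $d$ on which $q\ge1$. Then
\[
\int_Fq^{-s}=s\sum_{a\ge0}e^{-as}\phi_a(s),
\]
where the sum is finite, $\phi_a\in\mathcal K$, and the limits $c_a:=\lim_{s\to\infty}s^{1+d/2}\phi_a(s)$ exist and are non--negative. If the minimum of $q$ on the affine hull of $F$ is equal to $1$ and is attained in $F$, then $c_0>0$.
\end{prop}

\begin{proof}
We use the Euclidean structure given by $q$. Let $h$ be the minimum of $q$ on the affine hull of $F$, attained at $x_F$, and let $V_F(t)$ be the $d$--dimensional volume of $F\cap\{q\le t\}$. We claim that, apart from finitely many $t$,
\[
V_F(t)=\theta\,(t-h)^{d/2}\,\1_{\{t>h\}}+\sum_{t_0}\psi_{t_0}(t)\,\1_{\{t>t_0\}} .
\]
Here $\theta>0$ if $x_F\in F$, and $\theta=0$ otherwise. The sum runs over finitely many values $t_0$ of $q$ on $F$. Each $\psi_{t_0}$ is real analytic and of polynomial growth on $(t_0,\infty)$, and it is $O((t-t_0)^{(d+1)/2})$ near $t_0$.

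For $d=0$ the claim is clear. For $d\ge1$, let $\rho_{F'}$ be the signed distance from $x_F$ to the affine hull of a facet $F'$ of $F$. The divergence theorem for the field $x-x_F$ on $F\cap\{q\le t\}$ gives
\[
d\cdot V_F(t)=2(t-h)V_F'(t)+\sum_{F'}\rho_{F'}V_{F'}(t).
\]
With $\theta:=\lim_{t\searrow h}(t-h)^{-d/2}V_F(t)$, it follows for $t>h$ that
\[
V_F(t)=(t-h)^{d/2}\Big(\theta-\frac12\sum_{F'}\rho_{F'}\int_h^t\frac{V_{F'}(y)}{(y-h)^{1+d/2}}\,dy\Big).
\]
If $\rho_{F'}\ne0$, then $q>h$ on $F'$. By induction, $V_{F'}$ is then a sum of terms which start at points $t_0>h$, are real analytic beyond $t_0$, and are $O((t-t_0)^{(d-1)/2})$ near $t_0$. Integration proves the claim.

Finally, we have $\int_Fq^{-s}=s\int_1^\infty V_F(t)\,t^{-s-1}dt$. In a term which starts at $t_0=e^a$ we substitute $t=e^{a+x}$. This gives the stated decomposition. The terms $\psi_{t_0}$ contribute $O(s^{-(d+3)/2})$ to the $\phi_a$. If $x_F\in F$, then the first term contributes asymptotically a positive multiple of $s^{-1-d/2}$ to $\phi_{\log h}$.
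\end{proof}

\begin{thebibliography}{99}
\bibitem{AJ} Y. Arima, J. Jaerisch, Asymptotic behavior of the pressure function for intermittent maps, arXiv:2612.42482.
\bibitem{BFKP} O. F. Bandtlow, J. Fiala, P. Kleban, T. Prellberg, Asymptotics of the Farey fraction spin chain free energy at the critical point, \emph{J. Stat. Phys.} 138 (2010).
\bibitem{BPS} L. Barreira, Ya. Pesin, J. Schmeling, On a general concept of multifractality: multifractal spectra for dimensions, entropies, and Lyapunov exponents. Multifractal rigidity, \emph{Chaos} 7 (1997).
\bibitem{Bea} A. F. Beardon, The exponent of convergence of Poincar\'e series, \emph{Proc. London Math. Soc.} 18 (1968).
\bibitem{Bow} B. H. Bowditch, Geometrical finiteness for hyperbolic groups, \emph{J. Funct. Anal.} 113 (1993).
\bibitem{BF} E. Breuillard, K. Fujiwara, On the joint spectral radius for isometries of non-positively curved spaces and uniform growth, \emph{Ann. Inst. Fourier} 71 (2021).
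\bibitem{BTT} H. Bruin, D. Terhesiu, M. Todd, The pressure function for infinite equilibrium measures, \emph{Israel J. Math.} 232 (2019).
\bibitem{CF} D. Calegari, K. Fujiwara, Combable functions, quasimorphisms, and the central limit theorem, \emph{Ergodic Theory Dynam. Systems} 30 (2010).
\bibitem{Can} J. W. Cannon, The combinatorial structure of cocompact discrete hyperbolic groups, \emph{Geom. Dedicata} 16 (1984).
\bibitem{DS} C. Dru\c{t}u, M. Sapir, Tree-graded spaces and asymptotic cones of groups, \emph{Topology} 44 (2005).
\bibitem{ES} S. Eilenberg, M. P. Sch\"utzenberger, Rational sets in commutative monoids, \emph{J. Algebra} 13 (1969).
\bibitem{E} D. B. A. Epstein, J. W. Cannon, D. F. Holt, S. V. F. Levy, M. S. Paterson, W. P. Thurston, \emph{Word processing in groups}, Jones and Bartlett, 1992.
\bibitem{Fl} W. J. Floyd, Group completions and limit sets of Kleinian groups, \emph{Invent. Math.} 57 (1980).
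\bibitem{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta, K. Ono, Lagrangian Floer theory on compact toric manifolds I, \emph{Duke Math. J.} 151 (2010).
\bibitem{GMM} S. Gou\"ezel, F. Math\'eus, F. Maucourant, Entropy and drift in word hyperbolic groups, \emph{Invent. Math.} 211 (2018).
\bibitem{JT} J. Jaerisch, H. Takahasi, Multifractal analysis of homological growth rates for hyperbolic surfaces, \emph{Ergodic Theory Dynam. Systems}, published online 2024, arXiv:2204.08907.
\bibitem{KSS} M. Kesseb\"ohmer, M. Stadlbauer, B. O. Stratmann, Lyapunov spectra for KMS states on Cuntz--Krieger algebras, \emph{Math. Z.} 256 (2007). Numbering refers to the preprint of January 2006.
\bibitem{KS1} M. Kesseb\"ohmer, B. O. Stratmann, A multifractal formalism for growth rates and applications to geometrically finite Kleinian groups, \emph{Ergodic Theory Dynam. Systems} 24 (2004).
\bibitem{KS2} M. Kesseb\"ohmer, B. O. Stratmann, Refined measurable rigidity and flexibility for conformal iterated function systems, arXiv:math/0603571.
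\bibitem{Kn} A. Knauf, On a ferromagnetic spin chain, \emph{Comm. Math. Phys.} 153 (1993).
\bibitem{La} M. Laurent, \'Equations diophantiennes exponentielles, \emph{Invent. Math.} 78 (1984).
\bibitem{McK} H. P. McKean, Selberg's trace formula as applied to a compact Riemann surface, \emph{Comm. Pure Appl. Math.} 25 (1972).
\bibitem{PW1} M. Pollicott, H. Weiss, Free energy as a dynamical invariant (or Can you hear the shape of a potential?), \emph{Comm. Math. Phys.} 240 (2003).
\bibitem{PW2} M. Pollicott, H. Weiss, Free energy as a geometric invariant, \emph{Comm. Math. Phys.} 260 (2005).
\bibitem{PS} T. Prellberg, J. Slawny, Maps of intervals with indifferent fixed points: thermodynamic formalism and phase transitions, \emph{J. Stat. Phys.} 66 (1992).
\end{thebibliography}

\end{document}
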